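\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage[authoryear]{natbib}
\usepackage{dsfont}
\usepackage{hyperref}

\newcommand{\E}{\mathds{E}}
\renewcommand{\P}{\mathds{P}}
\newcommand{\x}{{\bf x}}
\newcommand{\z}{{\bf z}}
\newcommand{\X}{{\bf X}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\diff}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\bibpunct{(}{)}{;}{a}{,}{,}

\begin{document}

\begin{center}
{\Large \textbf{\textsf{The exact risk of kernel random forests}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
\noindent Kernels based on random forests (KeRF) predict by pooling the observations that share a leaf with the query point. For centred and uniform KeRF, several upper bounds on the risk are available. We determine their worst-case pointwise risk over Lipschitz functions, up to constant factors, for every sample size, every tree level and every dimension. This gives necessary and sufficient conditions for consistency, and the optimal rates with their logarithmic factors. For uniform KeRF, the optimal rate is polynomially faster than the known bounds, its form changes in dimension $15$, and from dimension $6$ on it requires trees with far more leaves than observations. We also treat the true connection function of uniform forests, which earlier analyses replaced by a translation-invariant substitute. Neither Gaussian noise nor a uniform design is assumed.

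\medskip
\noindent \emph{Index Terms} --- Random forests, kernel methods, rate of consistency, lower bounds, interpolation.

\medskip
\noindent \emph{Mathematics Subject Classification}: 62G08, 62G20.
\end{abstract}

\section{Introduction}

Random forests \citep{Br01} estimate a regression function by averaging many randomized trees. Much of their theory concerns models whose partitions are drawn independently of the data. Two standard examples are centred forests \citep{Bi12}, which cut cells in the middle, and uniform forests \citep{BiDeLu08,ArGe14}, which cut them at a uniformly distributed position.

Following earlier links between forests and kernels \citep[e.g.,][]{GeErWe06}, \citet{Sc16} proposed to pool the observations of all the leaves containing a point $\x$, instead of averaging tree by tree. With infinitely many trees, the resulting KeRF estimate is
\begin{align}
\widetilde m_n(\x)=\frac{\sum_{i=1}^n Y_iK(\x,\X_i)}{\sum_{i=1}^nK(\x,\X_i)},\label{kerf}
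\end{align}
where the connection function $K(\x,\z)$ is the probability that $\x$ and $\z$ fall in the same leaf. For a uniform design on $[0,1]^d$, Gaussian noise, a Lipschitz regression function and a well-chosen tree level $k$, he bounded the pointwise risk of centred and uniform KeRF by constant multiples of
\[
n^{-1/(3+d\log2)}(\log n)^2\qquad\text{and}\qquad n^{-2/(6+3d\log2)}(\log n)^2 .
\]
The second bound is for a translation-invariant substitute of the uniform connection function, the true one being hard to compute.

The best bounds that we know of are due to \citet{IaAr24}. Under the same assumptions, they are
\[
n^{-1/(1+d\log2)}\log n\qquad\text{and}\qquad n^{-1/(1+\frac32d\log2)}\log n .
\]
Deep trees have also been studied. At level $k=\lfloor\log_2n\rfloor$, \citet{ArBoSc23} proved that centred KeRF is consistent when $d>5$. \citet{IaAr25} extended this to $d\geq2$, with the bound $(\log n)^{-(d-1)/2}$ up to powers of $\log\log n$, and left open whether this rate can be improved. For centred forests themselves, a refined analysis was given by \citet{Kl21}, and pointwise results by \citet{NeRaTr25}. Finite ensembles of general random partitions are considered by \citet{ClOR26}. We are not aware of a matching lower bound for centred or uniform KeRF, nor of any rate for uniform KeRF with its true connection function.

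Our aim is to find the exact order of the risk of these estimates, with no restriction on $n$, $k$ or $d$. For centred KeRF, it is
\[
\Big(1-\frac1{2d}\Big)^{2k}+\min\Big(1,\frac{2^k}{nk^{(d-1)/2}}\Big).
\]
For uniform KeRF, the variance is not governed by the ratio $2^k/n$ which appears in the earlier analyses. It is exponentially smaller, and it goes through three regimes as the trees deepen. In particular, the translation-invariant version is consistent up to level $2\log n$, that is, with about $n^{1.39}$ leaves. The true version is consistent at interior points up to level $3\log n$.

Section 2 sets up the notation. Section 3 gives a two-sided bound on the risk of any estimate of the form (\ref{kerf}). The main theorems are in Section 4, and the resulting rates are compared in Section 5. All proofs are gathered in Section 6.

\section{Notations and first definitions}

\subsection{Notations}

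We write $\|\cdot\|$ for the supremum norm on $\mathds R^d$, and $|t|=t_1+\dots+t_d$ for $t\in[0,\infty)^d$. The sample consists of $n\geq1$ independent copies $(\X_i,Y_i)$ of a pair $(\X,Y)$ satisfying the following assumption.

\medskip
\noindent{\bf (H)} {\it The variable $\X$ has a density $f$ on $[0,1]^d$ with $0<f_-\leq f\leq f_+<\infty$. Moreover, $Y=m(\X)+\varepsilon$, where $\E[\varepsilon|\X]=0$ and $0<\sigma_-^2\leq\E[\varepsilon^2|\X]\leq\sigma_+^2<\infty$.}
\medskip

Fix $L>0$, and let $\mathcal L$ be the class of functions $m$ such that $|m|\leq L$ and $|m(\x)-m(\z)|\leq L\|\x-\z\|$. The law of $(\X,\varepsilon)$ being fixed, the risk of (\ref{kerf}) at $\x$ is
\[
R(\x)=\sup_{m\in\mathcal L}\E\big[(\widetilde m_n(\x)-m(\x))^2\big],
\]
with the convention $0/0=0$ in (\ref{kerf}). The letters $c,C$ denote positive constants which may change from line to line. Unless otherwise stated, they depend only on $d,L,f_\pm,\sigma_\pm$. We write $a\lesssim b$ if $a\leq Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

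\subsection{Connection functions}

A tree of level $k\geq1$ is grown from $[0,1]^d$ by $k$ rounds of cuts. In each round, every cell is cut along a uniformly chosen coordinate, at the middle of the side for a centred tree and at a uniform position for a uniform tree. Let $N=(N_1,\dots,N_d)$ count the cuts made along each coordinate to build the cell containing $\x$. This vector is multinomial with parameters $k$ and $(1/d,\dots,1/d)$, and we set $\pi_\nu=\P[N=\nu]$. Given $N$, the sides of the cell are independent. Hence
\begin{align}
K(\x,\z)=\sum_{|\nu|=k}\pi_\nu\prod_{j=1}^d\kappa_{\nu_j}(x_j,z_j),\label{product}
\end{align}
where $\kappa_h$ is the connection function of the one-dimensional tree of level $h$. We consider three kernels of this form.
\begin{itemize}
\item For the centred kernel $K^{cc}_k$, $\kappa_h(x,z)$ is the indicator that $x$ and $z$ lie in the same dyadic interval of length $2^{-h}$.
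\item For the uniform kernel $K^{uf}_k$, $\kappa_h(x,z)$ is the probability that a uniform tree of level $h$ on $[0,1]$ does not separate $x$ from $z$.
\item For the translation-invariant kernel $K^{ti}_k$, the previous function is evaluated at $(0,|z-x|)$. That is, $\kappa_h(x,z)=\P[U_1\cdots U_h\geq|z-x|]$, where the $U_i$ are independent and uniform on $[0,1]$.
\end{itemize}
The corresponding risks are denoted by $R^{cc}_{n,k}$, $R^{uf}_{n,k}$ and $R^{ti}_{n,k}$. The uniform KeRF bounds quoted in the introduction concern $K_k^{ti}$.

\section{Risk of a kernel estimate}

It is customary to compare the denominator of (\ref{kerf}) with its expectation. For deep trees this can be misleading, since the expectation may come from points that the sample is unlikely to contain. We therefore truncate the kernel. Fix $\x$ and a measurable function $K(\x,\cdot):[0,1]^d\to[0,1]$ with positive integral. For $\tau>0$, let $Z=\min(K(\x,\X)/\tau,1)$ and
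\[
\mu(\tau)=n\E[Z],\qquad v(\tau)=n\E[Z^2],\qquad b(\tau)=n\E\big[Z\|\X-\x\|\big].
\]

\begin{proposition}\label{general}
Under {\bf (H)}, for all $\tau>0$,
\begin{itemize}
\item[$(i)$] $1/n+\P[K(\x,\X)=0]^n\lesssim R(\x)\lesssim1$;
\item[$(ii)$] $R(\x)\lesssim(1+\mu(\tau)^{-2})\,(b(\tau)^2+v(\tau))$;
\item[$(iii)$] $R(\x)\gtrsim16^{-\mu(\tau)}(b(\tau)^2+v(\tau))$, provided $\mu(\tau)\leq n/2$.
\end{itemize}
\end{proposition}

Thus the risk has the order of $b(\tau)^2+v(\tau)$ at any threshold for which $\mu(\tau)$ is of order one. The proof shows that all the lower bounds of this paper hold for the single function $m(\z)=L(1+\|\z-\x\|)/2$, which depends on neither $n$ nor $k$. The condition $\sigma_->0$ is used only for lower bounds.

\section{Two particular KeRF estimates}

\paragraph{Centred KeRF} Our first theorem describes centred KeRF at all levels.

\begin{theorem}\label{centred}
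Under {\bf (H)}, for all $n,k\geq1$ and all $\x\in[0,1]^d$,
\[
R^{cc}_{n,k}(\x)\asymp\Big(1-\frac1{2d}\Big)^{2k}+\min\Big(1,\frac{2^k}{nk^{(d-1)/2}}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor_centred}
Under {\bf (H)}, $R^{cc}_{n,k_n}(\x)\to0$ if and only if $k_n\to\infty$ and $2^{k_n}=o(nk_n^{(d-1)/2})$. Moreover, for $n\geq3$,
\[
\inf_kR^{cc}_{n,k}(\x)\asymp\big(n(\log n)^{(d-1)/2}\big)^{-\alpha^{cc}},\qquad
\alpha^{cc}=\frac{-2\log(1-\frac1{2d})}{\log2-2\log(1-\frac1{2d})}.
\]
\end{corollary}

This rate coincides with the upper bound of \citet{Kl21} for centred forests, and we use his computation of the overlap of two cells. The exponent $\alpha^{cc}$ can also be extracted from the argument of \citet{IaAr24}, by not linearizing $\log(1-1/(2d))$. What is new is the logarithmic factor, the lower bound and the range of levels. At $k=\lfloor\log_2n\rfloor$, the risk is exactly of order $(\log n)^{-(d-1)/2}$. So the bound of \citet{IaAr25} holds without the iterated logarithms, and cannot be improved further.

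\paragraph{Uniform KeRF} The two uniform kernels are described by the same formula, which depends on an integer $r\in\{0,\dots,d\}$. For $K^{ti}_k$, we set $r=d$. For $K^{uf}_k$, we let $r$ be the number of coordinates of $\x$ equal to $0$ or $1$, so that $r=0$ at interior points. Define
\[
\varphi(\lambda)=\frac rd\cdot\frac1{1+\lambda}+\frac{d-r}d\cdot\frac2{2+\lambda},\qquad
\psi(p)=p\log\frac{\varphi(1/p)}{\varphi(1)},
\]
and
\[
\beta=1-\frac1{4d-r},\qquad\theta=\psi'(1)=\frac{8d+r}{24d-6r}\in\Big[\frac13,\frac12\Big].
\]
The function $\psi$ is strictly convex and $\psi(1)=0$. Finally, let
\[
F_{n,k}(p)=\frac{e^{k\psi(p)}}{(nk^{d/2})^{p-1}\,\big(1+(2-p)\sqrt k\big)},\qquad 1\leq p\leq2.
\]

\begin{theorem}\label{uniform}
Assume {\bf (H)}, and let $R_{n,k}$ stand for $R^{ti}_{n,k}$ or $R^{uf}_{n,k}$. For all $n,k\geq1$ and all $\x\in[0,1]^d$,
\[
R_{n,k}(\x)\asymp\beta^{2k}+\min_{1\leq p\leq2}F_{n,k}(p)+\Big(1-\frac{\log n}{\theta k}\Big)_+.
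\]
For $R^{ti}_{n,k}$, the constants do not depend on $\x$. For $R^{uf}_{n,k}$, they also depend on a lower bound for the nonzero numbers among $x_j(1-x_j)$, $1\leq j\leq d$.
\end{theorem}

The first term is the squared bias. The other two describe the variance, which for large $k$ has three regimes according to the value of $\ell=(\log n)/k$.
\begin{itemize}
\item If $\ell\geq\psi'(2)$, it has the order of $F_{n,k}(2)$. This equals $(16/9)^k/(nk^{d/2})$ for $r=d$, and $(36/25)^k/(nk^{d/2})$ for $r=0$.
\item If $\theta\leq\ell\leq\psi'(2)$, it has the order of $F_{n,k}(p)$, where $\psi'(p)=\ell$.
\item If $\ell\leq\theta$, it has the order of $k^{-1/2}+\theta-\ell$.
\end{itemize}
These regimes are analogous to those of the random energy model \citep{De81,BeBoMo05}. A connection between that model and kernel smoothing was made, in a high-dimensional limit, by \citet{BiMe24} and \citet{ZaPe24}.

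To state the optimal rate, let $B=-2\log\beta$ and
\[
\ell_*=\min_{1<p\leq2}\frac{B+\psi(p)}{p-1},\qquad\alpha=\frac B{\ell_*}.
\]
The minimum is reached at a unique point $p_*$. Set $\omega=d/2$ if $p_*=2$, and $\omega=d/2+1/(2p_*-2)$ otherwise.

\begin{corollary}\label{cor_uniform}
In the setting of Theorem \ref{uniform}, $R_{n,k_n}(\x)\to0$ if and only if $k_n\to\infty$ and $\limsup k_n/\log n\leq1/\theta$. Moreover, for $n\geq3$,
\[
\inf_kR_{n,k}(\x)\asymp\big(n(\log n)^\omega\big)^{-\alpha},
\]
and this order is reached at $k_*=\lceil\ell_*^{-1}\log(n(\log n)^\omega)\rceil$. One has $p_*=2$ if and only if $d\leq14$ when $r=d$, and if and only if $d\leq28$ when $r=0$.
\end{corollary}

For instance, when $d\leq14$, the optimal risk of the translation-invariant KeRF has the order of
\[
\big(n(\log n)^{d/2}\big)^{-\alpha^{ti}},\qquad
\alpha^{ti}=\frac{-2\log(1-\frac1{3d})}{\log\frac{16}9-2\log(1-\frac1{3d})}.
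\]
When $d\geq15$, the exponent is strictly larger than this expression. Note that Theorem \ref{uniform} does not describe $R_{n,k}^{uf}$ at points which approach the boundary of their face as $n$ grows.

\section{Comparison of the rates}

Write $\alpha^{ti}$ and $\alpha^{uf}$ for the exponent $\alpha$ when $r=d$ and $r=0$, respectively. Table \ref{table} lists some values. The last column follows from the fact that $\ell_*\to\theta$ as $d\to\infty$.

\begin{table}[h]
\centering
\small
\begin{tabular}{llccccc}
\hline
Kernel & Source & $d=1$ & $d=2$ & $d=5$ & $d=10$ & $\lim d\alpha$\\
\hline
$K^{cc}$ & \citet{Sc16} & 0.271 & 0.228 & 0.155 & 0.101 & 1.443\\
 & \citet{IaAr24} & 0.591 & 0.419 & 0.224 & 0.126 & 1.443\\
 & Corollary \ref{cor_centred} & 0.667 & 0.454 & 0.233 & 0.129 & 1.443\\
\hline
$K^{ti}$ & \citet{Sc16} & 0.248 & 0.197 & 0.122 & 0.075 & 0.962\\
 & \citet{IaAr24} & 0.490 & 0.325 & 0.161 & 0.088 & 0.962\\
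 & Corollary \ref{cor_uniform} & 0.585 & 0.388 & 0.193 & 0.105 & 1.333\\
\hline
$K^{uf}$ & Corollary \ref{cor_uniform}, $r=0$ & 0.612 & 0.423 & 0.220 & 0.122 & 1.500\\
\hline
Minimax & \citet{St80} & 0.667 & 0.500 & 0.286 & 0.167 & 2\\
\hline
\end{tabular}
\caption{Exponents $\alpha$ in the rates $n^{-\alpha}$, logarithmic factors omitted.}
\label{table}
\end{table}

In every dimension, $\alpha^{ti}>1/(1+\frac32d\log\frac{16}9)$, which exceeds the exponent of \citet{IaAr24}. The gain comes with deep trees. For $r=d\geq6$, we have $\ell_*\leq B+\log(16/9)<\log2$, so that the number of leaves $2^{k_*}$ exceeds $n$ by a power of $n$. Such levels are excluded by the condition $n/2^k\to\infty$ of \citet{Sc16}. At level $\lfloor\log_2n\rfloor$, which he uses in his experiments, Theorem \ref{uniform} gives the polynomial rate
\[
R^{ti}_{n,k}(\x)\asymp n^{2\log_2(1-1/(3d))}+n^{-\log_2(9/8)}(\log n)^{-d/2},
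\]
whereas centred KeRF converges at best logarithmically.

The lower bounds also rank the optimally tuned estimates. Convexity of $\psi$ gives $\alpha\leq B/(B+\theta)$. For $r\in\{0,d\}$ we have $B/\theta<2/d$, so $\alpha^{ti}$ and $\alpha^{uf}$ never reach the minimax exponent $2/(d+2)$. Centred KeRF reaches it only for $d=1$. For $r=d$, we also have $B/\theta\leq-\frac83\log(1-\frac1{2d})$, whence $\alpha^{ti}<\alpha^{cc}$ for all $d$. This confirms the ordering suggested by the upper bounds of \citet{Sc16}. However, the ordering depends on the substitution of $K_k^{ti}$ for $K_k^{uf}$. Since $3/2>1/\log2$, the true uniform KeRF is polynomially faster than centred KeRF at interior points when $d$ is large enough.

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{general}]
Let $K_i=K(\x,\X_i)$, $D=\sum_iK_i$, $W_i=K_i/D$, $Z_i=\min(K_i/\tau,1)$ and $\Delta_i=\|\X_i-\x\|\leq1$. Conditioning on the design, we see that $\E[(\widetilde m_n(\x)-m(\x))^2]$ equals
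\[
\E\Big[\Big(\sum_iW_i(m(\X_i)-m(\x))\Big)^2\Big]+m(\x)^2\P[D=0]+\E\Big[\sum_iW_i^2\varepsilon_i^2\Big].
\]
Consequently,
\begin{align}
R(\x)\asymp\E\Big[\Big(\sum_iW_i\Delta_i\Big)^2+\ind_{D=0}+\sum_iW_i^2\Big],\label{decomposition}
\end{align}
where the lower bound is obtained with $m(\z)=L(1+\|\z-\x\|)/2$. The integrand in (\ref{decomposition}) lies between $1/n$ and $2$, which gives $(i)$.

Let $\Omega=\{\sum_iZ_i\geq\mu/2\}$. By Chebyshev's inequality, $\P[\Omega^c]\leq4v/\mu^2$. On $\Omega$, we have $D\geq\tau\mu/2$, and so
\[
W_i\leq\min\Big(1,\frac{2K_i}{\tau\mu}\Big)\leq\max(1,2/\mu)\,Z_i .
\]
Since $\E[(\sum_iZ_i\Delta_i)^2]\leq b^2+v$ and $\E[\sum_iZ_i^2]=v$, statement $(ii)$ follows.

For $(iii)$, let $D'=D-K_1$, which is independent of $\X_1$. We have
\[
W_1\geq K_1\int_0^{1/\tau}e^{-u(K_1+D')}\diff u\geq e^{-D'/\tau}\big(1-e^{-K_1/\tau}\big)\geq\tfrac12e^{-D'/\tau}Z_1 .
\]
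As $e^{-y}\geq1-\min(y,1)$ and $\mu\leq n/2$, we also have $\E[e^{-D'/\tau}]\geq(1-\mu/n)^n\geq4^{-\mu}$. By exchangeability and Jensen's inequality,
\[
\E\Big[\sum_iW_i\Delta_i\Big]\geq4^{-\mu}\,\frac b2,\qquad\E\Big[\sum_iW_i^2\Big]\geq16^{-\mu}\,\frac v4 .
\]
We conclude with (\ref{decomposition}).
\end{proof}

Three simple observations will be used repeatedly. First, the functions
\begin{align}
\tau\mapsto\tau\mu(\tau)\quad\text{and}\quad\tau\mapsto\tau^2v(\tau)\quad\text{are nondecreasing.}\label{monotone}
\end{align}
Second, $0\leq y-\min(y,1)\leq y^p$ for $y\geq0$ and $p\geq1$, so that
\begin{align}
0\leq\frac n\tau\E\big[K(\x,\X)\|\X-\x\|\big]-b(\tau)\leq\frac n{\tau^p}\E\big[K(\x,\X)^p\big].\label{bias}
\end{align}
Third, the right-hand sides in Theorems \ref{centred} and \ref{uniform} are at most $3$. By Proposition \ref{general} $(i)$, we may therefore assume that $n$ exceeds any given constant when proving the lower bounds. In particular, $(iii)$ can be applied whenever $\mu(\tau)\lesssim1$.

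\medskip
Theorem \ref{centred} rests on the following estimate for the kernel $K_k^{cc}$. Let $q=k^{-(d-1)/2}$.

\begin{lemma}\label{counting}
We have $\max_\nu\pi_\nu\lesssim q$. Moreover, for all $u\geq0$ and $\tau=qe^{-u}$,
\[
\mu(\tau)\asymp v(\tau)\asymp n2^{-k}s_u^{d-1},\qquad\text{where }s_u=\min\big(\sqrt{k(1+u)},\,k\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{counting}]
Let $\bar\nu=(k/d,\dots,k/d)$. By Stirling's formula,
\[
\pi_\nu\asymp\sqrt k\,\prod_j(1+\nu_j)^{-1/2}\,e^{-I(\nu)},\qquad I(\nu)=\sum_j\nu_j\log(d\nu_j/k).
\]
Pinsker's inequality and the chi-square bound on the Kullback--Leibler divergence give $I(\nu)\asymp\|\nu-\bar\nu\|^2/k$. The prefactor is always $\gtrsim q$, and it is $\lesssim q$ if all the $\nu_j$ exceed $k/(2d)$. Otherwise $I(\nu)\gtrsim k$, and $\sqrt k\,e^{-I(\nu)/2}\lesssim q$. Hence there are constants $0<c_0\leq1\leq C_0$ such that, for all $\nu$ with $|\nu|=k$,
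\begin{align}
q\,e^{-C_0\|\nu-\bar\nu\|^2/k}\lesssim\pi_\nu\lesssim q\,e^{-c_0\|\nu-\bar\nu\|^2/k}.\label{gaussian}
\end{align}

For $s\geq1$, the number of these $\nu$ with $\|\nu-\bar\nu\|\leq s$ has the order of $\min(s,k)^{d-1}$. By (\ref{gaussian}), $\pi_\nu\gtrsim\tau$ when $\|\nu-\bar\nu\|\leq\max(1,\sqrt{k(1+u)/C_0})$. Therefore
\[
\sum_\nu\min(\pi_\nu/\tau,1)^2\gtrsim s_u^{d-1}.
\]
Next, group the $\nu$ according to the integer part $j$ of $\|\nu-\bar\nu\|/\sqrt{k(1+u)/c_0}$. Group $j$ has $\lesssim(j+1)^{d-1}s_u^{d-1}$ elements, and each of them satisfies $\min(\pi_\nu/\tau,1)\lesssim e^{-j^2}$. Therefore
\[
\sum_\nu\min(\pi_\nu/\tau,1)\lesssim s_u^{d-1}.
\]

Let $A_\nu$ be the dyadic box containing $\x$ with sides $2^{-\nu_j}$. It has volume $2^{-k}$, and $K_k^{cc}(\x,\cdot)=\sum_\nu\pi_\nu\ind_{A_\nu}$. Remove from each side of $A_\nu$ the half which contains $x_j$, and call $A'_\nu$ the resulting box. The boxes $A'_\nu$ are pairwise disjoint and have volume $2^{-k-d}$. Since $y\mapsto\min(y,1)$ is subadditive,
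\[
f_-n2^{-k-d}\sum_\nu\min(\pi_\nu/\tau,1)^2\leq v(\tau)\leq\mu(\tau)\leq f_+n2^{-k}\sum_\nu\min(\pi_\nu/\tau,1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{centred}]
Write $K=K_k^{cc}(\x,\X)$, $\rho=2^kq/n$ and $\beta_0=1-1/(2d)$. The average of $|z_j-x_j|$ over $A_\nu$ lies between $2^{-\nu_j}/4$ and $2^{-\nu_j}/2$, and $\E[2^{-N_j}]=\beta_0^k$. Thus
\[
\E[K]\asymp2^{-k},\qquad\E\big[K\|\X-\x\|\big]\asymp2^{-k}\beta_0^k .
\]
As in \citet{Kl21}, the volume of $A_\nu\cap A_{\nu'}$ is $2^{-k-\|\nu-\nu'\|_1/2}$, so that
\[
\E[K^2]\lesssim2^{-k}\max_\nu\pi_\nu\sum_{w\in\mathds Z^d}2^{-\|w\|_1/2}\lesssim2^{-k}q .
\]
By Lemma \ref{counting}, $\mu(q)\asymp v(q)\asymp1/\rho$.

Assume that $\rho\leq1$, and take $\tau=n2^{-k}=q/\rho\geq q$. By (\ref{monotone}), $\mu(\tau)\gtrsim1$ and $v(\tau)\gtrsim\rho$. The bounds on $\E[K]$ and $\E[K^2]$ give the reverse inequalities. By (\ref{bias}) with $p=2$, we have $c\beta_0^k-C\rho\leq b(\tau)\leq C\beta_0^k$. Hence $b(\tau)^2+v(\tau)\asymp\beta_0^{2k}+\rho$, and Proposition \ref{general} applies.

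Assume now that $\rho>1$. We must show that $R^{cc}_{n,k}(\x)\gtrsim1$. If $n\P[K>0]\leq1/2$, then $\P[K=0]^n\geq1/2$ and we use Proposition \ref{general} $(i)$. Otherwise, observe that $\mu$ is continuous, that $\mu(q)\lesssim1$, and that $\mu(\tau)\to n\P[K>0]$ as $\tau\to0$. So there exists $\tau\leq q$ with $1/2\leq\mu(\tau)\lesssim1$. By Lemma \ref{counting}, $v(\tau)\asymp1$, and we use Proposition \ref{general} $(iii)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_centred}]
The first statement is immediate. For the second, the two terms in Theorem \ref{centred} have the stated order at
\[
k=\Big\lceil\frac{\log(n(\log n)^{(d-1)/2})}{\log2-2\log\beta_0}\Big\rceil.
\]
The first term decreases with $k$, and the second is nondecreasing for large $k$. So no other level gives a smaller order.
\end{proof}

We turn to Theorem \ref{uniform}. From now on, $K$ is $K_k^{ti}$ or $K_k^{uf}$, and in the second case the constants may depend on $\x$ as in the theorem. We first compare $K$ with an explicit function.

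Set $\gamma_j=2$ if $K=K_k^{uf}$ and $0<x_j<1$, and $\gamma_j=1$ otherwise. Exactly $r$ of these numbers are equal to $1$. Given $N$, let $S_1,\dots,S_d$ be independent Gamma variables with shapes $N_j$ and rates $\gamma_j$, where $S_j=0$ if $N_j=0$. Define
\[
G(t)=\P[S_1\leq t_1,\dots,S_d\leq t_d],\qquad t\in[0,\infty)^d .
\]
Let $T$ have independent standard exponential coordinates, and let $H=\max_je^{-T_j}$.

\begin{lemma}\label{comparison}
For every nondecreasing function $\phi$ with $\phi(0)=0$, and for $a\in\{0,1\}$,
\[
\E\big[\phi(2^{-d}G(T))H^a\big]\lesssim\E\big[\phi(K(\x,\X))\|\X-\x\|^a\big]\lesssim\E\big[\phi(G(T))H^a\big].
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{comparison}]
Let $\Pi_h=U_1\cdots U_h$ and $g_{j,h}(u)=\P[\Pi_h^{1/\gamma_j}\geq u]$, so that
\[
G(t)=\sum_\nu\pi_\nu\prod_jg_{j,\nu_j}(e^{-t_j}).
\]
Extend $\kappa_h(x,\cdot)$ by zero outside $[0,1]$. Set $\eta_j=1/2$ if $\gamma_j=1$, and $\eta_j=\sqrt{x_j(1-x_j)}$ if $\gamma_j=2$. We claim that, for $z\in[0,1]$ and $0<u<1$,
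\begin{align}
\kappa_h(x_j,z)&\leq g_{j,h}(|z-x_j|),\label{upper}\\
\kappa_h(x_j,x_j+\eta_ju)+\kappa_h(x_j,x_j-\eta_ju)&\geq g_{j,h}(u).\label{lower}
\end{align}
If $\gamma_j=1$, then (\ref{upper}) is an equality. Inequality (\ref{lower}) follows, since one of the points $x_j\pm u/2$ is in $[0,1]$.

Suppose that $\gamma_j=2$. For $y\in(0,1)$, let $\delta_h^-(y)$ and $\delta_h^+(y)$ be the distances from $y$ to the endpoints of its cell in a uniform tree of level $h$. Whichever side of $y$ a cut falls on, it multiplies the corresponding distance by a uniform variable independent of the past. Thus
\begin{align}
\delta_h^-(y)\,\delta_h^+(y)\quad\text{has the law of}\quad y(1-y)\,\Pi_h .\label{law}
\end{align}
(The expectation of this product appears in the bias calculations of \citealp{ArGe14}.) If $x_j$ and $z$ are in the same cell, then their midpoint $y$ satisfies $\delta_h^-(y)\delta_h^+(y)\geq|z-x_j|^2/4$. Since $y(1-y)\leq1/4$, (\ref{law}) gives (\ref{upper}). Next, $\max(\delta^-_h,\delta^+_h)\geq(\delta^-_h\delta^+_h)^{1/2}$, so (\ref{law}) with $y=x_j$ gives (\ref{lower}).

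Multiply these inequalities over $j$ and use (\ref{product}). We get $K(\x,\z)\leq G(t)$ for $t_j=-\log|z_j-x_j|$. We also get that, for each $t\in(0,\infty)^d$, one of the $2^d$ points $\z$ with coordinates $x_j\pm\eta_je^{-t_j}$ satisfies $K(\x,\z)\geq2^{-d}G(t)$. The lemma follows by these two changes of variables in each orthant around $\x$, since $f_-\leq f\leq f_+$.
\end{proof}

For $\xi\in[0,\infty)^d$, we have
\[
\E\big[e^{-\langle\xi,S\rangle}\big]=M(\xi)^k,\qquad M(\xi)=\frac1d\sum_j\frac{\gamma_j}{\gamma_j+\xi_j},
\]
and $M(\lambda,\dots,\lambda)=\varphi(\lambda)$. Note that $\varphi(1)=(4d-r)/(6d)$, and that $\gamma/(\gamma+1)-\gamma/(\gamma+2)=1/6$ for both $\gamma=1$ and $\gamma=2$. Integrating over $T$ first, we obtain $\E[G(T)]=\varphi(1)^k$ and
\[
\E\big[G(T)e^{-T_j}\big]=\tfrac12\E\big[e^{-|S|-S_j}\big]=\tfrac12\Big(\varphi(1)-\frac1{6d}\Big)^k=\tfrac12\big(\beta\varphi(1)\big)^k .
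\]
Let $\Phi_i(\tau)=\E[\min(G(T)/\tau,1)^i]$ and $\bar\tau=n\varphi(1)^k$. Lemma \ref{comparison} now yields
\begin{align}
\mu(\tau)\asymp n\Phi_1(\tau),\qquad v(\tau)\asymp n\Phi_2(\tau),\qquad n\E\big[K(\x,\X)\|\X-\x\|\big]\asymp\bar\tau\beta^k .\label{transfer}
\end{align}
In particular, $\mu(\bar\tau)\lesssim1$.

The function $\Lambda=\log\varphi$ is the log-Laplace transform of a nondegenerate variable, so $\Lambda''>0$. With $\lambda=1/p$,
\begin{align}
\psi'(p)=\Lambda(\lambda)-\lambda\Lambda'(\lambda)-\Lambda(1),\qquad\psi''(p)=\lambda^3\Lambda''(\lambda).\label{derivatives}
\end{align}
Hence $\theta=-\Lambda'(1)$, and $\psi''(p)\asymp\Lambda''(\lambda)\asymp1$ for $p\in[1/4,2]$. Below, $k_0$ denotes a sufficiently large constant. The next lemma uses exponential tilting together with a local estimate, in the manner of \citet{BaRa60}.

\begin{lemma}\label{tilting}
Let $k\geq k_0$ and $\lambda\in[1/2,4]$. Set $\bar t=-k\nabla\log M(\lambda,\dots,\lambda)$, so that $\bar t_j\asymp k$ and $|\bar t|=-k\Lambda'(\lambda)$. Define $g$ by
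\[
G(t)=k^{-d/2}e^{k\Lambda(\lambda)+\lambda|t|}g(t).
\]
Then $g(t)\lesssim e^{-\|t-\bar t\|_1/\sqrt k}$ for all $t$, and $g(t)\gtrsim1$ if $\|t-\bar t\|\leq\sqrt k$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tilting}]
For $\xi\in[1/4,5]^d$, let $\P_\xi$ be the probability with density $e^{-\langle\xi,S\rangle}/M(\xi)^k$. Under $\P_\xi$, the vector $N$ is multinomial with probabilities $w_j\gtrsim1$ proportional to $\gamma_j/(\gamma_j+\xi_j)$. Given $N$, the $S_j$ are independent Gamma variables with shapes $N_j$ and rates $\gamma_j+\xi_j$. Therefore
\begin{align}
G(t)=M(\xi)^ke^{\langle\xi,t\rangle}\,\E_\xi\Big[\prod_jJ_j\Big],\qquad J_j=\E_\xi\big[e^{-\xi_j(t_j-S_j)}\ind_{S_j\leq t_j}\,\big|\,N\big].\label{tilt}
\end{align}
We have $J_j\leq1$. If $N_j\geq1$, Stirling's formula bounds the conditional density of $S_j$ by $CN_j^{-1/2}$, so that $J_j\lesssim N_j^{-1/2}$. By Hoeffding's inequality, all the $N_j$ exceed $kw_j/2$ outside an event of probability at most $de^{-ck}$. Thus $\E_\xi[\prod_jJ_j]\lesssim k^{-d/2}$.

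Choose $\xi_j=\lambda-\operatorname{sign}(t_j-\bar t_j)/\sqrt k$. By Taylor's formula,
\[
k\log M(\xi)\leq k\Lambda(\lambda)-\sum_j(\xi_j-\lambda)\bar t_j+C .
\]
Inserting this in (\ref{tilt}) proves the upper bound.

For the lower bound, choose $\xi_j=\lambda$, in which case $\bar t_j=kw_j/(\gamma_j+\lambda)$. By Chebyshev's inequality, with $\P_\xi$-probability at least $1/2$, we have $|N_j-kw_j|\leq\sqrt{2k}$ for all $j$. On this event, the interval $[t_j-1,t_j]$ is within distance $C\sqrt k$ of the conditional mean of $S_j$. By Stirling's formula, the conditional density of $S_j$ is $\gtrsim k^{-1/2}$ on this interval. Hence $J_j\gtrsim k^{-1/2}$, and we conclude with (\ref{tilt}).
\end{proof}

For $p\in[1/4,2]$, define
\[
Q_p(\tau)=\tau^{-p}\varphi(1/p)^{kp}k^{-d(p-1)/2},\qquad\tau_p=\varphi(1)^ke^{k\psi'(p)} .
\]

\begin{lemma}\label{moments}
Let $k\geq k_0$, $i\in\{1,2\}$ and $p\in[1/4,i]$. For all $\tau>0$,
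\[
\tau^{-p}\,\E[G(T)^p]\lesssim Q_p(\tau)\qquad\text{and}\qquad\Phi_i(\tau)\lesssim\frac{Q_p(\tau)}{1+(i-p)\sqrt k}.
\]
The second inequality can be reversed when $|\log(\tau/\tau_p)|\leq4d\log k$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{moments}]
We apply Lemma \ref{tilting} with $\lambda=1/p$. First,
\[
\E[G(T)^p]=k^{-dp/2}e^{kp\Lambda(\lambda)}\int g(t)^p\diff t\lesssim k^{-dp/2}e^{kp\Lambda(\lambda)}k^{d/2},
\]
which is the first inequality. Since $\min(y,1)^i\leq y^p$, it implies that $\Phi_i(\tau)\lesssim Q_p(\tau)$.

Now use the coordinates $t'=(t_1,\dots,t_{d-1})$ and $s=|t|$, with Jacobian one. Let $a_0=\tau^{-1}k^{-d/2}e^{k\Lambda(\lambda)}$, so that $Q_p(\tau)=a_0^pk^{d/2}$. We have $G(t)/\tau\leq ae^{\lambda s}$ with $a=Ca_0e^{-\|t'-\bar t'\|_1/\sqrt k}$. For $p<i$,
\[
\int_{\mathds R}e^{-s}\min(ae^{\lambda s},1)^i\diff s=\frac i{i-p}\,a^p .
\]
Integrating over $t'$ gives $\Phi_i(\tau)\lesssim a_0^pk^{(d-1)/2}/(i-p)$. Together with $\Phi_i(\tau)\lesssim Q_p(\tau)$, this proves the second inequality.

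For the converse, we restrict the integral defining $\Phi_i$ to the region
\[
\|t'-\bar t'\|\leq\sqrt k/(2d),\qquad\big|s-|\bar t|\big|\leq\sqrt k/2 .
\]
There $\|t-\bar t\|\leq\sqrt k$, and so $G(t)/\tau\geq ae^{\lambda s}$ with $a=ca_0$. Let $s_0=-p\log a$. By (\ref{derivatives}), $\log\tau_p=k\Lambda(\lambda)+\lambda|\bar t|$. The assumption on $\tau$ then gives $s_0=|\bar t|+O(\log k)$. Hence, for $k\geq k_0$, the interval $[s_0-\sqrt k/4,s_0]$ is contained in the allowed range of $s$. On this interval $ae^{\lambda s}\leq1$, so
\[
\Phi_i(\tau)\gtrsim k^{(d-1)/2}a^p\int_0^{\sqrt k/4}e^{-(i/p-1)u}\diff u\gtrsim\frac{a_0^pk^{d/2}}{1+(i-p)\sqrt k}.\qedhere
\]
\end{proof}

One more estimate is needed for very deep trees.

\begin{lemma}\label{rays}
For all $k\geq1$ and $\tau>0$, $\Phi_1(\tau)\leq2\Phi_2(\tau)+2\P[|T|>k/4]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{rays}]
Fix $w\in(0,\infty)^d$ with $|w|=1$. For $h\geq1$,
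\[
s^{-h}e^{2sw_j}\,\P[S_j\leq sw_j\,|\,N_j=h]=\int_0^{w_j}\frac{\gamma_j^hu^{h-1}}{(h-1)!}\,e^{s(2w_j-\gamma_ju)}\diff u .
\]
This is nondecreasing in $s$, and the left-hand side is also nondecreasing when $h=0$. Therefore $s\mapsto s^{-k}e^{2s}G(sw)$ is nondecreasing. For $0<s\leq s'\leq k/4$, it follows that
\[
G(sw)\leq(s/s')^ke^{2(s'-s)}G(s'w)\leq e^{-2(s'-s)}G(s'w).
\]
Let $s_w=\sup\{s\leq k/4:G(sw)\leq\tau\}$. By continuity, $s_w>0$ and $G(s_ww)\leq\tau$. Thus
\[
\int_0^{s_w}s^{d-1}e^{-s}\,\frac{G(sw)}\tau\diff s\leq s_w^{d-1}e^{-s_w}\leq\int_{s_w}^\infty s^{d-1}e^{-s}\diff s .
\]
The variable $|T|$ is independent of $T/|T|$, and its density is proportional to $s^{d-1}e^{-s}$. Consequently,
\[
\Phi_1(\tau)\leq2\P\big[|T|>s_{T/|T|}\big]\leq2\P[G(T)>\tau]+2\P[|T|>k/4].
\]
It remains to note that $\P[G(T)>\tau]\leq\Phi_2(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
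If $k<k_0$, we only have to show that $R_{n,k}(\x)\gtrsim1$. For large $n$, we have $\bar\tau\geq1$, so that truncation at $\bar\tau$ has no effect and $b(\bar\tau)\asymp\beta^k\asymp1$ by (\ref{transfer}). Proposition \ref{general} $(iii)$ gives the result.

From now on, $k\geq k_0$. Let $\ell=(\log n)/k$ and $V=\min_{[1,2]}F_{n,k}$. Observe that
\begin{align}
nQ_p(\bar\tau)=\big(1+(2-p)\sqrt k\big)F_{n,k}(p),\qquad\bar\tau/\tau_p=e^{k(\ell-\psi'(p))}.\label{identities}
\end{align}

\emph{First case: $\ell\geq\theta$.} We use the threshold $\bar\tau\geq\tau_1$. By (\ref{monotone}), (\ref{transfer}) and Lemma \ref{moments},
\[
\mu(\bar\tau)\geq\frac{\tau_1}{\bar\tau}\mu(\tau_1)\gtrsim\frac{n\tau_1}{\bar\tau}Q_1(\tau_1)=1 .
\]
So $\mu(\bar\tau)\asymp1$. Lemma \ref{moments} and (\ref{identities}) also give $v(\bar\tau)\lesssim V$. Conversely, if $\ell\leq\psi'(2)$, then $\bar\tau=\tau_p$ for some $p\in[1,2]$, and $v(\bar\tau)\gtrsim F_{n,k}(p)$. If $\ell>\psi'(2)$, then $\bar\tau>\tau_2$, and
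\[
v(\bar\tau)\geq(\tau_2/\bar\tau)^2v(\tau_2)\gtrsim nQ_2(\bar\tau)=F_{n,k}(2).
\]
Hence $v(\bar\tau)\asymp V$.

For the bias, apply (\ref{bias}) with the minimizer $p$ of $F_{n,k}$. By Lemmas \ref{comparison} and \ref{moments}, together with (\ref{transfer}) and (\ref{identities}),
\[
c\beta^k-C\sqrt k\,V\leq b(\bar\tau)\leq C\beta^k .
\]
If $V\leq\beta^{2k}$, this shows that $b(\bar\tau)\asymp\beta^k$, because $k\geq k_0$. So in all cases $b(\bar\tau)^2+v(\bar\tau)\asymp\beta^{2k}+V$, and we conclude by Proposition \ref{general}.

\emph{Second case: $1/5\leq\ell<\theta$.} For $p\in[1,2]$, strong convexity gives $\psi(p)-(p-1)\ell\geq c(p-1)^2$. Thus
\[
F_{n,k}(p)\gtrsim k^{-1/2}\exp\Big(ck(p-1)^2-\frac d2(p-1)\log k\Big)\gtrsim k^{-1/2}.
\]
Since $F_{n,k}(1)\leq k^{-1/2}$, we get $V\asymp k^{-1/2}$. As $\beta^{2k}\lesssim k^{-1/2}$, we have to prove that $R_{n,k}(\x)\asymp k^{-1/2}+\theta-\ell$.

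The quantity $-\Lambda'(\lambda)$ is a weighted average of the numbers $1/(\gamma_j+\lambda)$, so $-\Lambda'(4)\leq1/5$. Hence there exists $p\in[1/4,1)$ such that $-\Lambda'(1/p)=\ell$, and it satisfies $1-p\asymp\theta-\ell$. By (\ref{derivatives}), $nQ_p(\tau_p)=k^{d(1-p)/2}$. Define $\tau$ by
\[
nQ_p(\tau)=1+(1-p)\sqrt k .
\]
Then $|\log(\tau/\tau_p)|\leq4d\log k$. By (\ref{transfer}) and Lemma \ref{moments},
\[
\mu(\tau)\asymp1,\qquad v(\tau)\asymp\frac{1+(1-p)\sqrt k}{1+(2-p)\sqrt k}\asymp k^{-1/2}+\theta-\ell .
\]
Proposition \ref{general} $(iii)$ gives the lower bound.

For the upper bound, note that $\ell-\psi'(p)\leq\psi'(1)-\psi'(p)\leq C(\theta-\ell)$. By (\ref{bias}), (\ref{transfer}) and (\ref{identities}),
\[
b(\tau)\lesssim\beta^k\,\bar\tau/\tau\leq k^{4d}\beta^ke^{Ck(\theta-\ell)} .
\]
If $\theta-\ell$ is below a small enough constant, then $b(\tau)\lesssim k^{4d}\beta^{k/2}$. In that case $b(\tau)^2\lesssim k^{-1/2}$, and we use Proposition \ref{general} $(ii)$. Otherwise, the bound $R_{n,k}(\x)\lesssim1$ suffices.

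\emph{Third case: $\ell<1/5$.} The last term in the theorem is at least $2/5$, so we must show that $R_{n,k}(\x)\gtrsim1$. Since $G(T)>0$ almost surely, $\Phi_1$ decreases continuously from $1$ to $0$. For $n\geq2$, choose $\tau$ with $n\Phi_1(\tau)=1$. We have
\[
n\P[|T|>k/4]\leq Ck^{d-1}e^{k/5-k/4}\leq1/4 .
\]
Lemma \ref{rays} then gives $n\Phi_2(\tau)\geq1/4$. Thus $\mu(\tau)\asymp v(\tau)\asymp1$, and Proposition \ref{general} $(iii)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_uniform}]
The consistency criterion follows from Theorem \ref{uniform}, because $F_{n,k}(1)\leq k^{-1/2}$.

The derivative of $(B+\psi(p))/(p-1)$ has the sign of $(p-1)\psi'(p)-\psi(p)-B$, which increases from the value $-B$ at $p=1$. So $p_*$ is unique, and $p_*=2$ if and only if $B\geq\psi'(2)-\psi(2)$. For $r=d$, this condition reads
\[
-2\log\Big(1-\frac1{3d}\Big)\geq\frac13-\log\frac43=0.04565\ldots,
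\]
that is, $d\leq14$. For $r=0$, it reads
\[
-2\log\Big(1-\frac1{4d}\Big)\geq\frac15-\log\frac65=0.01767\ldots,
\]
that is, $d\leq28$. Moreover, $\psi'(p_*)=\ell_*$ if $p_*<2$, and $\psi'(p_*)\leq\ell_*$ if $p_*=2$. In both cases, strong convexity yields
\begin{align}
\psi(p)-\psi(p_*)\geq\ell_*(p-p_*)+c(p-p_*)^2,\qquad1\leq p\leq2 .\label{convex}
\end{align}

By Proposition \ref{general} $(i)$, we may assume that $n$ is large. At $k=k_*$, the last term in Theorem \ref{uniform} vanishes, since $\ell_*\geq B+\theta$. By the definition of $\omega$,
\[
F_{n,k_*}(p_*)\asymp e^{k_*\psi(p_*)}\big(n(\log n)^\omega\big)^{1-p_*}\asymp\beta^{2k_*}\asymp\big(n(\log n)^\omega\big)^{-\alpha}.
\]
This proves the upper bound.

For the lower bound, note that $\log n=\ell_*k_*+O(\log k_*)$. With $u=|p-p_*|\sqrt{k_*}$, inequality (\ref{convex}) gives
\[
\log\frac{F_{n,k_*}(p)}{F_{n,k_*}(p_*)}\geq cu^2-Cu\,\frac{\log k_*}{\sqrt{k_*}}-\log(1+u)\geq-C .
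\]
Hence $\min_pF_{n,k_*}(p)\asymp\beta^{2k_*}$. Now let $k$ be arbitrary. If $k\leq k_*$, then $\beta^{2k}\geq\beta^{2k_*}$. If $k_*<k\leq2(\log n)/\theta$, then $k\asymp k_*$, and $F_{n,k}\gtrsim F_{n,k_*}$ because $\psi\geq0$ on $[1,2]$. If $k>2(\log n)/\theta$, the last term in Theorem \ref{uniform} is at least $1/2$. In each case, $R_{n,k}(\x)\gtrsim\beta^{2k_*}$.
\end{proof}

\end{document}
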